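# The Limits of Robust Spectral Analysis

Claude

*Autonomous unpublished manuscript*

I determine how accurately cycles can be recovered from a Gaussian time series that is observed through a nonlinear and noisy distortion. Examples are isolated or patchy outliers, unknown monotone transformations, and reduction of the data to quantile crossings. The answer is governed by the effective spectrum $f^2/f_M$, where $f$ is the spectrum of the Gaussian series and $f_M$ is the spectrum of its conditional mean given the observations. This function gives the exact asymptotic minimax risk of spectral estimation and the sharp threshold for detecting a sinusoid of unknown frequency. The threshold is attained by one test, built from quantile crossings, that knows nothing about the distortion. The minimax risk is attained without knowing the law of independent outliers or the marginal transformation. The observations need not have any moments.

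## 1. Introduction

Robust spectral methods transform the data before applying Fourier analysis. Hagemann (2011) uses indicators of quantile crossings and shows that their periodograms can reveal cycles that outliers or stochastic volatility hide from the ordinary periodogram. Many other transformations have been proposed, and limit distributions are known for several of them. Such results do not say how much information a transformation discards, or how well any method could do with the same data. In this paper I answer these questions for the two basic tasks of spectral analysis: estimating the shape of a spectrum and detecting a periodicity.

I consider observations $X_t=G(Z_t,\varepsilon_t)$, where $Z$ is a stationary Gaussian series with spectral density $f$, the noise $\varepsilon$ is an independent Markov chain, and $G$ is any measurable function. Let $f_M$ be the spectral density of $M_t=\mathbb E(Z_t\mid X)$, and put
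$$f^*=f^2/f_M .$$
For both tasks, the sharp limits are given by the formulas for clean Gaussian data with $f^*$ in place of $f$. The minimax risk of spectral estimation is Pinsker's, with noise level $2\pi\int f^{*2}$ (Theorem 3.2). A sinusoid with unknown frequency $\lambda$ becomes detectable when its squared amplitude reaches $8\pi f^*(\lambda)\log n/n$ (Theorem 4.2). The lower bounds apply to all procedures, including those that know $G$.

Several lines of work are related. Li (2008, 2012), Dette, Hallin, Kley, and Volgushev (2015), Kley, Volgushev, Dette, and Hallin (2016), and Goto et al. (2022) develop distribution theory for quantile and copula periodograms. Kleiner, Martin, and Thomson (1979) and Martin and Thomson (1982) clean a contaminated series with a robust filter and then estimate its spectrum. Van Vleck and Middleton (1966) and Hinich (1967) study spectra of clipped Gaussian series. The likelihood of such series involves high-dimensional orthant probabilities, and efficiency calculations have relied on lower bounds for the Fisher information (Stein, 2019).

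Sharp minimax constants are known for directly observed Gaussian series; see Efromovich and Pinsker (1981), Golubev (1993), and Golubev, Nussbaum, and Zhou (2010). Efromovich (2014) considers missing observations. Testing for a periodicity of unknown frequency goes back to Fisher (1929). Lin and Liu (2009) study the maximal periodogram under dependence, and Juditsky and Nemirovski (2015) obtain detection rates in Gaussian white noise. To my knowledge, neither the minimax constant nor the detection threshold was known for a correlated Gaussian series that is clipped or contaminated by outliers.

The main difficulty is to bound the information in an intractable likelihood from above. I construct side information that makes long blocks of the data conditionally independent, and I show that revealing it barely improves the reconstruction of $Z$. Revealing side information is a standard device in communication theory. That it is nearly free here follows from a conditional zero-one law of the kind studied by van Handel (2009) and Tong and van Handel (2014). Their nondegeneracy conditions exclude clipping, so I prove the required version directly. The passage from information to risk uses the van Trees inequality, as in Belitser and Levit (1995) and Gill and Levit (1995).

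Section 2 defines the effective spectrum. Section 3 treats estimation and section 4 treats detection. Section 5 compares quantile periodograms with the limits, and section 6 concludes. Proofs are in the Appendix.

I write $\gamma_W$ and $f_W$ for the auto-covariance function and spectral density of a stationary series $W$, and $\langle h\rangle:=(2\pi)^{-1}\int_{-\pi}^{\pi}h$. The $n\times n$ Toeplitz matrix with entries $\langle he^{i(t-s)\cdot}\rangle$ is $T_n(h)$. The symbol $\|\cdot\|$ denotes the $L_2$ norm of a random variable or the operator norm of a matrix. Constants $C$ may change from line to line.

## 2. The Effective Spectrum

This section describes the models and introduces the function that governs both problems. Fix $\beta>1/2$, $\kappa\in(0,1)$, and $L>2\pi\kappa$. Let $(Z_t)_{t\in\mathbb Z}$ be a centered stationary Gaussian series with auto-covariances $r_j$ and spectral density in
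$$\mathcal F:=\Big\{f:\ f\ge\kappa,\ r_0\le L,\ \sum_{j\ge1}j^{2\beta}r_j^2\le L\Big\}.$$
This set is compact in the uniform norm. Let $(\varepsilon_t)_{t\in\mathbb Z}$ be a stationary Markov chain on a standard Borel space, independent of $Z$. Its transition density with respect to its marginal law is assumed to lie in $[\kappa,1/\kappa]$, which includes all iid sequences. The data are
$$X_t=G(Z_t,\varepsilon_t),\qquad t=1,\dots,n, \tag{2.1}$$
where $G$ is measurable with values in $[-\infty,\infty]$. A choice of $f$, $G$, and the chain is called a *model*.

**Example 2.1** (Outliers). Additive outliers correspond to $G(z,e)=z+o(e)$, where $o$ is usually zero and otherwise arbitrary. Replacement outliers are covered in the same way. The outliers are isolated if $\varepsilon$ is iid and can occur in patches otherwise. □

**Example 2.2** (Transformations and crossings). If $G(z,e)=T(z)$ with $T$ nondecreasing, then $X$ is a Gaussian copula series with an arbitrary marginal law. If $T$ is an indicator, only the crossings of one quantile are observed. □

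**Example 2.3** (Stochastic volatility). If $G(z,e)=e\exp(z)$, then the cycles of $Z$ are cycles in the volatility of $X$. □

A *filter* is a series $W_t=w(X_{t-p},\dots,X_{t+p})$ with $p$ finite and $w$ bounded and measurable. Let $b_j$ be the derivative of $\mathbb EW_0$ with respect to the mean of $Z_j$. The *gain* of the filter is
$$B_W(\lambda):=\sum_{|j|\le p}b_je^{ij\lambda}.$$
A weak sinusoid added to $Z$ appears in $W$ multiplied by $B_W(\lambda)$, against noise with spectrum $f_W(\lambda)$.

Let $\mathcal W$ be the countable set of rational linear combinations of finite products of indicators $1\{X_{t+j}<\xi\}$ with $j\in\mathbb Z$ and $\xi\in\mathbb Q$. I call these filters *crossing patterns*. The *effective spectrum* is
$$f^*(\lambda):=\inf_{W\in\mathcal W}\frac{f_W(\lambda)}{|B_W(\lambda)|^2}, \tag{2.2}$$
where the ratio is infinite if the gain vanishes. This is a nonlinear analogue of the criterion of Capon (1969). It has a closed form.

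**Proposition 2.4.** *In every model, $M_t:=\mathbb E(Z_t\mid X_s,\,s\in\mathbb Z)$ has a spectral density $f_M\le f$, and $f^*=f^2/f_M$ almost everywhere. Every filter satisfies $f_W/|B_W|^2\ge f^*$ almost everywhere.*

Thus $f/f^*$ is the squared coherence between $Z$ and its best nonlinear reconstruction from the data.

Hagemann's crossing indicator $V_t(\tau)=\tau-1\{X_t<\xi_0(\tau)\}$, where $\xi_0(\tau)$ is the $\tau$-th quantile of $X_0$, is a filter with $p=0$. Its spectral density is the quantile spectrum $g_\tau$, and its gain is a constant $b_\tau$. Hence $f^*\le g_\tau/b_\tau^2$ almost everywhere for each $\tau$.

## 3. Exact Minimax Risk of Spectral Estimation

In this section I find the smallest possible risk for estimating $f$. The law of the chain is held fixed, and the parameter is $\theta=(f,G)$. The risk of an estimator $\hat r=(\hat r_j)_{j\ge1}$ is
$$\mathcal R(\hat r,\theta):=\mathbb E\sum_{j\ge1}(\hat r_j-r_j)^2 .$$
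If $r_0$ is known, this is $\pi$ times the mean integrated square error for $f$. Otherwise it measures the error in $f$ up to an additive constant.

The first condition excludes distortions, such as $|Z_t|$, under which an observation carries no first-order information about the level of $Z_t$.

**Assumption A.** *$\mathbb E(Z_0\mid X_0)$ is not almost surely zero.*

To allow for an unknown distortion, let $\mathcal G$ be a set of pairs $(r_0,G)$ and put $\Theta:=\{(f,G):f\in\mathcal F,\ (r_0,G)\in\mathcal G\}$. Spectral densities carry the uniform norm. The functions $G$ carry the topology of convergence in probability, with $z$ standard normal and $e$ distributed as $\varepsilon_0$.

**Assumption B.** *$\mathcal G$ is compact, its members satisfy Assumption A, and distinct members give distinct laws of $X_0$. There are estimators $\tilde r_j$ with $\mathbb E(\tilde r_j-r_j)^2\le C/n$ uniformly in $\theta\in\Theta$ and $1\le j\le\sqrt n$.*

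The preliminary estimators $\tilde r_j$ may be very inefficient. They exist in the cases of main interest.

**Proposition 3.1.** *Assumption B holds in each of the following cases, where $c_0\in(0,1/2)$ and $\xi\in\mathbb R$ are fixed.*

(i) *$\mathcal G$ is a single pair, and for some bounded $\psi$ the function $\psi(G(z,e))$ is nondecreasing in $z$ and $\mathbb E\psi(G(z,\varepsilon_0))$ is not constant in $z$.*

(ii) *The $\varepsilon_t$ are iid uniform, $r_0$ ranges over $[2\pi\kappa,L]$, and $G(z,e)=z+F^{-1}(e)$, where $F$ ranges over all laws on $[-\infty,\infty]$ with mass at least $1-c_0$ at zero.*

(iii) *$r_0=1$ and $G(z,e)=T(z)$, where $T$ ranges over all nondecreasing functions with $\mathbb P(X_0\le\xi-c_0)\ge c_0$ and $\mathbb P(X_0\ge\xi+c_0)\ge c_0$.*

Case (i) covers the nondegenerate instances of Examples 2.1–2.3 when $G$ is known. In case (ii), the variance of $Z$ and the rate and law of the outliers are unknown. In case (iii), the marginal law is unknown and may be discrete.

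Define
$$Q(f):=L-\sum_{j\ge1}j^{2\beta}r_j^2,\qquad d(\theta):=2\pi\int_{-\pi}^{\pi}f^*(\lambda)^2\,d\lambda,$$
and the corresponding constant of Pinsker (1980),
$$P(\theta):=\big((2\beta+1)Q(f)\big)^{1/(2\beta+1)}\Big(\frac{\beta\,d(\theta)}{\beta+1}\Big)^{2\beta/(2\beta+1)} . \tag{3.1}$$

**Theorem 3.2.** (i) *Suppose $\theta_0=(f_0,G)$ satisfies Assumption A, $f_0\in\mathcal F$, and $\min f_0>\kappa$. Let $O$ be any neighborhood of $f_0$ among the members of $\mathcal F$ with the same variance. Then*
$$\liminf_{n\to\infty}\ n^{2\beta/(2\beta+1)}\inf_{\hat r}\sup_{f\in O}\mathcal R\big(\hat r,(f,G)\big)\ge P(\theta_0),$$
*where the infimum is over all estimators.*

(ii) *Under Assumption B there is one sequence of estimators $\hat r_n$ such that, whenever $\theta_n\to\theta_0$ in $\Theta$,*
$$\limsup_{n\to\infty}\ n^{2\beta/(2\beta+1)}\mathcal R(\hat r_n,\theta_n)\le P(\theta_0).$$

*Remarks.* 1. Together, the two parts identify $P(\theta_0)$ as the exact local asymptotic minimax constant. Part (i) treats $G$ as known. In cases (ii) and (iii) of Proposition 3.1, ignorance of the outlier law or the marginal law therefore costs nothing asymptotically.

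2. Put $N(Q,d):=\big(nQ(\beta+1)(2\beta+1)/(\beta d)\big)^{1/(2\beta+1)}$. The estimator is assembled from estimators of the form
$$\hat r_j=\begin{cases}\tilde r_j,& j\le\eta N,\\ \big(1-(j/N)^\beta\big)_+\,\hat\gamma_W(j),& j>\eta N,\end{cases} \tag{3.2}$$
where $\eta$ is small and $\hat\gamma_W$ is the sample auto-covariance function of a filter $W$. The filter approximates $M$ followed by the linear filter with transfer function $f/f_M$. In this sense, cleaning the data as proposed by Kleiner, Martin, and Thomson (1979) is optimal, provided the cleaner is the conditional mean and its attenuation of the signal is corrected.

The theorem also gives the limit for estimating a quantile spectrum.

**Corollary 3.3.** *Suppose $\mathcal G$ is a single pair that satisfies Assumption B. If the target $(r_j)_{j\ge1}$ is replaced by $(\gamma_{V(\tau)}(j))_{j\ge1}$, then both parts of Theorem 3.2 hold with $b_\tau^4P(\theta_0)$ in place of $P(\theta_0)$.*

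## 4. Testing for a Hidden Periodicity

In this section Assumptions A and B are not needed. Let $K\subset(0,\pi)$ be a compact interval and let $a$ be a positive continuous function on $K$. The null hypothesis $\mathrm H_0$ is (2.1). The alternative is
$$\mathrm H_1\colon\ X_t=G\big(Z_t+\operatorname{Re}(\alpha e^{i\lambda t}),\varepsilon_t\big)\ \text{ for some }\lambda\in K\text{ and }\alpha\in\mathbb C\text{ with }|\alpha|^2=8\pi a(\lambda)\frac{\log n}{n}.$$
Fix an enumeration of $\mathcal W$.

**Procedure 4.1** (Scan of crossing patterns).

1. For each of the first $k$ filters $W\in\mathcal W$, compute the periodogram $I_W(\lambda)=|\sum_tW_te^{-it\lambda}|^2/(2\pi n)$.
2. Compute the smoothed periodogram $\hat f_W$ from $\hat\gamma_W$ with the Bartlett window and bandwidth $\lfloor n^{1/4}\rfloor$.
3. Reject $\mathrm H_0$ if
$$I_W(\lambda)>(1+1/k)\big(\hat f_W(\lambda)+1/k\big)\log n$$
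for one of these filters and some $\lambda\in K$ that is a multiple of $1/(n\log n)$.

**Theorem 4.2.** (i) *In any model with $a<f^*$ on a subset of $K$ of positive measure, every sequence of tests satisfies*
$$\liminf_{n\to\infty}\Big(\mathbb P_{\mathrm H_0}(\text{reject})+\sup_{\mathrm H_1}\mathbb P(\text{accept})\Big)\ge1 .$$

(ii) *There is a sequence $k_n\to\infty$, depending only on $\beta,\kappa,L,K$ and the enumeration, such that the size of Procedure 4.1 with $k=k_n$ tends to zero uniformly over all models. In every model with $a>f^*$ on $K$, its power tends to one uniformly over $\mathrm H_1$.*

*Remark.* The tests in (i) may use $f$, $G$, and the law of the noise. Procedure 4.1 uses none of them. Periodograms of crossing patterns therefore reach the detection threshold in every model of the form (2.1).

## 5. Efficiency Comparisons

The filter $V(\tau)/b_\tau$ turns the main part of (3.2) into a smoothed quantile periodogram, and it turns Procedure 4.1 into a scan of the quantile periodogram. With the quantile and its gain treated as known, the proofs of the upper bounds give the same formulas with $g_\tau/b_\tau^2$ in place of $f^*$. The ratio of the sample sizes at which the two risk formulas agree is
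$$e_\tau:=\int f^{*2}\Big/\int(g_\tau/b_\tau^2)^2\le1 .$$

**Example 5.1** (Unknown transformation). Let $T$ in Example 2.2 be strictly increasing and let $r_0=1$. Then $M=Z$ and $f^*=f$, so the accuracy available from clean Gaussian data can be attained however heavy the tails of $X_t$ are. By the arcsine law, the median periodogram has
$$e_{1/2}=\sum_{j\in\mathbb Z}r_j^2\Big/\sum_{j\in\mathbb Z}(\arcsin r_j)^2\in[4/\pi^2,1).$$
At white noise, $e_\tau=\varphi(\Phi^{-1}(\tau))^4/(\tau(1-\tau))^2$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function. This is about $0.41$ at the median, $0.29$ at the quartiles, and $0.12$ at $\tau=0.1$. □

**Example 5.2** (Crossings only). The median periodogram can be inefficient even if only the median crossings are observed. Let $X_t=\operatorname{sign}Z_t$ and $r_j=\rho^{|j|}$ with $0<|\rho|<1$. Given $Z_0=0$, the variables $Z_{-1}$ and $Z_1$ are independent. Given $Z_1=0$, the correlation of $Z_{-1}$ and $Z_0$ is $\rho/\sqrt{1+\rho^2}$. It follows that
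$$W_t=X_{t-1}X_tX_{t+1}-\tfrac2\pi\arctan(\rho)\,(X_{t-1}+X_{t+1})$$
has gain zero. On the other hand,
$$\operatorname{Cov}(W_0,X_0)=\tfrac2\pi\big(\arcsin(\rho^2)-\tfrac4\pi\arctan(\rho)\arcsin(\rho)\big)<0,$$
because $\frac4\pi\arctan|\rho|\ge|\rho|$ and $|\rho|\arcsin|\rho|>\arcsin(\rho^2)$. Adding a small multiple of $W$ to $X$ thus lowers the variance and preserves the gain. Hence $f^*<g_{1/2}/b_{1/2}^2$ on a set of positive measure, and $e_{1/2}<1$. □

**Example 5.3** (Rare outliers). Suppose additive outliers, isolated or patchy, occur with a small probability $c_0$. Clipping $X_t$ at $\pm(2r_0\log(1/c_0))^{1/2}$ gives a filter with gain at least $1-3c_0$ and variance at most $r_0(1+2c_0\log(1/c_0))$. By Proposition 2.4,
$$0\le\int(f^*-f)\le Cr_0\,c_0\log(1/c_0),$$
whatever the size of the outliers. □

## 6. Conclusion

One function, $f^2/f_M$, determines both the minimax risk of spectral estimation and the threshold for detecting a periodicity in a distorted Gaussian series. The crossings of a single quantile generally fall short of these limits, while patterns of crossings across quantiles and time recover the full effective spectrum.

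The results are asymptotic. The estimator assumes that the smoothness class is known, and both procedures involve tuning sequences for which I give no practical choice. Models with feedback from the noise to the latent series, such as GARCH, are not covered.

# Appendix

Throughout the Appendix, $\Sigma$ is the covariance operator of $Z$ on $\ell_2(\mathbb Z)$. The entries $q_{t-s}$ of $\Sigma^{-1}$ are absolutely summable by Wiener's lemma. I put
$$Y:=\Sigma^{-1}Z,\qquad S_t:=\mathbb E(Y_t\mid X),\qquad J:=2\pi f_S,$$
where $X$ denotes the whole series. Further, $\Xi_t:=(Z_t,\varepsilon_t)$, $\varrho:=1-\kappa$, and $\bar r_j:=|r_j|+\varrho^{|j|}$. Since $\beta>1/2$, the series $\sum\bar r_j$ converges uniformly over $\mathcal F$.

I use three elementary facts.

- The $j$-step transition density of the chain is at least $\kappa$ and equals $1+O(\varrho^j)$ uniformly.
- In a fixed dimension, the Gaussian density $\phi$ is a smooth $L_1$-valued function of its mean and covariance. Its derivatives are bounded as long as the eigenvalues of the covariance stay in a compact subset of $(0,\infty)$.
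- Plackett's identity $\partial\phi/\partial\Sigma_{st}=\partial_s\partial_t\phi$ holds for $s\ne t$.

## A. Proofs

*Proof of Proposition 2.4.* The series $M$ and $Z-M$ are uncorrelated at all lags, so $M$ has a spectral density $f_M\le f$. Since $S=\Sigma^{-1}M$, the function $J=f_M/(2\pi f^2)$ is bounded.

Gaussian integration by parts gives $b_j=\mathbb EW_0Y_j=\mathbb EW_0S_j$ for every filter and all $j$. The cross-spectral density of $W$ and $S$ therefore has modulus $|B_W|/(2\pi)$. By the Cauchy–Schwarz inequality, $|B_W|^2\le2\pi f_WJ$ almost everywhere.

Conversely, crossing patterns are dense in $L_2(\sigma(X))$. If $W_0\to S_0$ in $L_2$, then $2\pi f_W\to J$ and $B_W\to J$ in $L_1$, and hence almost everywhere along a subsequence. Thus
$$f^*=1/(2\pi J)=f^2/f_M\quad\text{almost everywhere.} \tag{A.1}$$
In particular, $d(\theta)=\langle J^{-2}\rangle$. □

*Proof of Proposition 3.1.* In each case some bounded $\psi$ makes $\mathbb E(\psi(X_0)\mid Z_0=z)$ nondecreasing and nonconstant. Then $\mathbb EZ_0\psi(X_0)>0$, which gives Assumption A. Compactness in (ii) and (iii) follows from Helly's theorem.

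For the estimators $\tilde r_j$, it suffices to express $r_j$ as a Lipschitz function of finitely many expectations of bounded functions of $(X_0,X_j)$, with a Lipschitz constant that does not depend on $j$. The corresponding sample means have variance $O(1/n)$ by Lemma A.1(i) below. Note that $|r_j|\le r_0-2\pi\kappa$.

(i) Let $\bar\psi(z)=\mathbb E\psi(G(z,\varepsilon_0))$. By Plackett's identity, the derivative of $\mathbb E\psi(X_0)\psi(X_j)$ with respect to $r_j$ is at least $\kappa\iint\phi\,d\bar\psi\,d\bar\psi$, where $\phi$ is the density of $(Z_0,Z_j)$. This is bounded away from zero.

(ii) Set $e^{iux}=0$ for $x=\pm\infty$. The characteristic function $\hat F$ of $F$ satisfies $1-2c_0\le|\hat F|\le1$, and $\mathbb Ee^{iuX_0}=e^{-r_0u^2/2}\hat F(u)$. Letting $u\to\infty$ identifies $r_0$ and then $\hat F$. The masses at $\pm\infty$ are observed directly. Finally, $e^{r_j}=\mathbb Ee^{iX_0}e^{-iX_j}/|\mathbb Ee^{iX_0}|^2$.

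(iii) The law of $X_0$ determines $T$ almost everywhere. Also $1\{X_t<\xi\}=1\{Z_t<z\}$ almost surely, where $\Phi(z)=\mathbb P(X_0<\xi)\in[c_0,1-c_0]$. The probability $\mathbb P(X_0<\xi,X_j<\xi)$ is Lipschitz in $z$, and its derivative in $r_j$ is bounded away from zero as in (i). □

*Proof of Theorem 3.2.* The proof uses Lemmas A.1–A.6 below. Write $Q$ and $d$ for the values at $\theta_0$. Direct calculation gives, for $N=N(Q,d)$ with $Q>0$,
$$n^{-2\beta/(2\beta+1)}P(\theta_0)=\frac{dN}{n}\int_0^1(1-x^\beta)\,dx=QN^{-2\beta}+\frac{dN}{n}\int_0^1(1-x^\beta)^2\,dx . \tag{A.2}$$

(i) Assume $Q>0$, since otherwise there is nothing to prove, and fix a small $\delta>0$. By Lemma A.6, $J$ and $1/J$ are bounded. Choose a Fejér mean $\Omega=\sum_{|j|\le p}\omega_je^{ij\lambda}$ of $1/J$ for which $\langle\Omega^2\rangle$ and $\langle\Omega^4J^2\rangle$ lie strictly between $(1-\delta)d$ and $(1+\delta)d$.

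Let $N=N((1-2\delta)Q,d)$. Let $u_j$ be bounded iid variables with mean zero, variance at most one, and a smooth density with Fisher information at most $1+\delta$. Put
$$\vartheta_j=\sigma_ju_j/\sqrt n,\qquad\sigma_j^2=(N/j)^\beta-1,\qquad\delta N<j<(1-\delta)N,$$
and $\vartheta_j=0$ otherwise. Define a prior by $r_l=r_l(f_0)+(\omega*\vartheta)_l$ for $l\ge1$, with $r_0$ unchanged. On its support, $\sup|f-f_0|=O(N/\sqrt n)=o(1)$.

The prior concentrates on $O$. Indeed, $\sum_ll^{2\beta}(\omega*\vartheta)_l^2$ has mean at most
$$(1+o(1))\frac{\langle\Omega^2\rangle}{n}\sum_jj^{2\beta}\sigma_j^2\le(1+\delta)(1-2\delta)Q+o(1).$$
Changing one $u_j$ changes this sum by $O(N^{2\beta}/n)=O(1/N)$. By the bounded differences inequality, the sum exceeds $(1-\delta/2)Q$ with probability at most $e^{-N/C}$. The cross term with $r(f_0)$ in the Sobolev constraint is $o(1)$, because the perturbation involves only lags that tend to infinity. Projecting an estimator onto the ellipsoid $\{\sum j^{2\beta}r_j^2\le L\}$ bounds its loss and does not increase its risk on $O$. The minimax risk is therefore at least the Bayes risk minus $O(e^{-N/C})$.

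Fix a lag $l$ with $\delta N+p<l<(1-\delta)N-p$, and differentiate in $\vartheta$ along the direction $(\omega_{j-l})_j$. The derivative of $r_j$ is $(\omega*\omega)_{j-l}$, and that of $r_l$ is $\langle\Omega^2\rangle$. For large $n$, Lemma A.5 bounds the Fisher information of the data in this direction by $(1+\delta)nd$ on the support of the prior. The Fisher information of the prior is at most
$$(1+\delta)n\sum_j\omega_{j-l}^2\sigma_j^{-2}\le(1+\delta)^3nd\,\sigma_l^{-2}.$$
The van Trees inequality bounds the Bayes risk from below by the squared mean derivative of the target, divided by the sum of the mean information of the data and the information of the prior. Hence
$$\mathbb E(\hat r_l-r_l)^2\ge\frac{(1-\delta)^2}{(1+\delta)^3}\,\frac{d}{n}\,\frac1{1+\sigma_l^{-2}}=\frac{(1-\delta)^2}{(1+\delta)^3}\,\frac dn\big(1-(l/N)^\beta\big). \tag{A.3}$$
Sum over $l$, let $n\to\infty$ and then $\delta\to0$, and use (A.2).

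(ii) I first construct an estimator that is nearly optimal close to a given $\theta_0$, and then combine such estimators.

*Step* 1: Fix $\eta>0$. By Lemma A.6 there is a filter with continuous $w$ that has gain one and satisfies $\sum_t\gamma_W(t)^2<d+\eta$ at $\theta_0$. For this $w$, each $b_j$ and $\gamma_W(t)$ is continuous in $\theta$. By Lemma A.1(i), so is $f_W$ in the uniform norm. Hence there are a neighborhood $O$ of $\theta_0$ and an integer $j_0$ such that, on $O$,
$$\sum_t\gamma_W(t)^2\le d+\eta,\qquad\sum_{j>j_0}j^{2\beta}r_j^2\le Q+\eta,\qquad\sum_j\Big|\sum_ib_ib_{i+j}-1\{j=0\}\Big|\le\eta^{1+\beta}.$$

Use (3.2) with $N=N(Q+\eta,d+\eta)$. The lags $j\le\eta N$ contribute at most $C\eta N/n$ to the risk. For the other lags, let $\gamma_n^\circ$ be as in Lemma A.1. Then
$$|\hat\gamma_W(j)-\gamma_n^\circ(j)|\le Cj/n+C(\bar W-\mathbb EW_0)^2,$$
where $\bar W$ is the sample mean. Lemma A.2 and Chernoff's bound give $\mathbb E(\bar W-\mathbb EW_0)^4=O(n^{-2}\log^2n)$. Since $N^2=o(n)$, the total squared effect of replacing $\hat\gamma_W$ by $\gamma_n^\circ$ is $o(N/n)$.

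By Lemma A.1(iii), the variances then sum to at most
$$(d+\eta+o(1))\,\frac Nn\int_0^1(1-x^\beta)^2dx .$$
The bias caused by the lag window has $\ell_2$ norm at most $N^{-\beta}\sqrt{Q+\eta}$. By Lemma A.1(ii) and Young's inequality, the $\ell_2$ norm of $(\gamma_W(j)-r_j)_{j>\eta N}$ is at most $(C\eta+o(1))N^{-\beta}$.

All these bounds are uniform on $O$. By (A.2), the limit superior of the maximal normalized risk on $O$ is below any given number larger than $P(\theta_0)$ once $\eta$ is small. Projecting onto the ellipsoid preserves this property and bounds the loss by $4L$.

*Step* 2: Near $\theta_0$, Proposition 2.4 gives $d(\theta)\le2\pi\int f_W^2/|B_W|^4$, and the right-hand side is continuous. Thus $d$ is upper semicontinuous. So are $Q$ and $P$. Choose continuous functions $P_k>P$ on $\Theta$ that decrease to $P$, and fix $k$.

By Step 1 and compactness, there are a finite open cover $(O_i)$ of $\Theta$ and estimators $\hat r^{(i)}$ whose normalized risks on $O_i$ are eventually at most $P_k$. Let $(\chi_i)$ be a continuous partition of unity with compact supports inside the $O_i$.

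The functions $r_j$ and $\mathbb E\psi(X_0)$, for continuous $\psi$, are continuous on $\Theta$ and separate its points. For any $\delta>0$, finitely many of them uniformly separate all pairs of points at distance at least $\delta$. Matching these to $\tilde r_j$ and to sample means gives an estimator $\tilde\theta$ that is within $\delta$ of $\theta$, except with probability $O(1/n)$ uniformly in $\theta$.

Put $\hat r=\sum_i\chi_i(\tilde\theta)\hat r^{(i)}$. For small $\delta$, outside the exceptional event, only indices with $\theta\in O_i$ contribute and each $\chi_i(\tilde\theta)$ is as close to $\chi_i(\theta)$ as desired. The exceptional event contributes $O(1/n)$ to the risk. By convexity of the loss, the normalized risk is at most $P_k(\theta)+1/k$ for all $\theta$ and all $n\ge n_k$.

Finally, let $k=k_n\to\infty$ so slowly that $n\ge n_{k_n}$. If $\theta_n\to\theta_0$, the limit superior of the normalized risk is at most $P_k(\theta_0)$ for each fixed $k$, and hence at most $P(\theta_0)$. □

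**Lemma A.1.** *The following statements hold uniformly over all models.*

(i) *If $F$ and $F'$ are functions of $\Xi_A$ and $\Xi_{A'}$ that are bounded by one, then $|\operatorname{Cov}(F,F')|\le C\sum_{s\in A,t\in A'}\bar r_{t-s}$, where $C$ depends on the finite sets $A$ and $A'$ only through their sizes.*

(ii) *For a fixed $w$ and $l>2p$,*
$$\gamma_W(l)=\sum_{i,j}b_ib_jr_{l+j-i}+O\Big(\varrho^l+\sum_{|i|\le2p}r_{l+i}^2\Big).$$

(iii) *Let $\tilde W=W-\mathbb EW_0$ and $\gamma_n^\circ(l)=n^{-1}\sum_{t=1}^n\tilde W_t\tilde W_{t+l}$. Then $n\operatorname{Var}\gamma_n^\circ(l)$ is bounded, and it is at most $\sum_t\gamma_W(t)^2+o(1)$ as $l\to\infty$, uniformly in $n$.*

*Proof of Lemma A.1.* (i) The bound is trivial if the sets overlap. Otherwise, interpolate linearly between the covariance matrix of $(Z_A,Z_{A'})$ and the matrix without its cross terms. All eigenvalues remain at least $2\pi\kappa$, so the two Gaussian laws differ in total variation by at most $C\sum|r_{t-s}|$.

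For the chain, split $A\cup A'$ into maximal runs of successive elements from the same set. Both the joint law of $(\varepsilon_A,\varepsilon_{A'})$ and the product of its two marginals are within $C\varrho^{\operatorname{dist}(A,A')}$ of the product law over the runs.

(ii) Replace the two windows of the chain by independent copies, at cost $O(\varrho^l)$. Expand the Gaussian density to second order in the cross-covariances. By Plackett's identity, the coefficient of $r_{l+j-i}$ is $b_ib_j$.

(iii) The quantity is at most $\sum_t|\operatorname{Cov}(\tilde W_0\tilde W_l,\tilde W_t\tilde W_{t+l})|$. By (i) this sum is bounded, and the terms with $t$ farther than $t_0$ from $\{0,l,-l\}$ contribute an amount that vanishes as $t_0\to\infty$, uniformly in $l$. Now let $l\to\infty$ and use (i) again. For fixed $t$, the covariance is $\gamma_W(t)^2+o(1)$. For fixed $t\pm l$ it is $o(1)$, because one centered factor is far from the other three. □

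**Lemma A.2.** *Fix $w$ and $C_0$, and let $\Psi=\sum_{t=1}^nx_t(W_t-\mathbb EW_t)$. Uniformly over all models and all real weights with $\max|x_t|\le C_0\sqrt{\log n/n}$,*
$$\log\mathbb Ee^{\Psi}\le\tfrac12\operatorname{Var}\Psi+o(\log n).$$

*Proof of Lemma A.2.* Fix a small $\eta>0$. There is an even trigonometric polynomial $f_1$, of degree bounded in terms of $\eta$, with $\kappa/2\le f_1\le f\le f_1+\eta$. Write $Z=Z^1+Z^2$ with independent Gaussian summands whose spectra are $f_1$ and $f-f_1$. Split the time axis into alternating long and short blocks, of lengths $\lfloor n^{1/4}\rfloor$ and $\lfloor n^{1/10}\rfloor$.

Condition on $Z^2$. Let $\mu$ be the conditional mean of $\Psi$, and let $v$ be the sum of the conditional variances of its long block sums. All block sums are uniformly $o(1)$. Since $Z^1$ has finite range, the joint law of the long block sums is at most $1+o(1)$ times the product of their marginal laws. The same holds for the short block sums, whose variances add up to $O(n^{3/4+1/5-1}\log n)=o(1)$. Hölder's inequality with exponents $1+\eta$ and $1+1/\eta$, and a second-order expansion of the exponential, give
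$$\log\mathbb E(e^\Psi\mid Z^2)\le\mu+(\tfrac12+\eta)v+o(1).$$

As functions of $Z^2$, $\mu$ and $v$ have partial derivatives bounded by $C\max|x_t|$ and $Cn^{1/4}\max x_t^2$, respectively. The constant does not depend on $\eta$, because $f_1\ge\kappa/2$. Thus $F=\mu+(\frac12+\eta)v$ has squared Lipschitz constant at most $C\log n$.

The covariance operator of $Z^2$ has norm at most $2\pi\eta$, so Gaussian concentration gives $\log\mathbb Ee^F\le\mathbb EF+C\eta\log n$. Finally, $\mathbb E\mu=0$, and $\mathbb Ev$ is at most the sum of the unconditional variances of the long block sums. By Lemma A.1(i), this sum is $\operatorname{Var}\Psi+o(\log n)$, and $\operatorname{Var}\Psi=O(\log n)$. Let $\eta\to0$. □

The next three lemmas contain the main argument for the lower bounds.

**Lemma A.3.** *In every model, $\bigcap_k\sigma(X,\Xi_t:|t|>k)=\sigma(X)$ up to null sets.*

*Proof of Lemma A.3.* Deleting from $\Sigma$ the entries that link $t\le0$ with $t>0$ changes it by an operator with squared Hilbert–Schmidt norm $2\sum_{j\ge1}jr_j^2<\infty$. Both operators are bounded and boundedly invertible. By the Feldman–Hájek theorem, the two Gaussian laws are equivalent and have finite relative entropy. For the chain, the corresponding density lies in $[\kappa,1/\kappa]$. Hence the law of $(\Xi_{\le0},\Xi_{>0})$ is equivalent to the product $\mathbb P^\otimes$ of its marginals, and the mutual information $\mathsf I(\Xi_{\le0};\Xi_{>0})$ is finite.

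Let $\mathcal T=\bigcap_k\sigma(X,\Xi_{>k})$. Since $X_t$ is a function of $\Xi_t$, the chain rule for mutual information gives
$$\mathsf I(\Xi_{\le m};\mathcal T\mid X)\le\mathsf I(\Xi_{\le m};\Xi_{>m}\mid X)\le\mathsf I(\Xi_{\le0};\Xi_{>0})<\infty .$$
The left-hand side does not depend on $m$, because $\mathcal T$ and $\sigma(X)$ are shift invariant. By the chain rule again, $\mathsf I(\Xi_1,\dots,\Xi_m;\mathcal T\mid X,\Xi_{\le0})=0$ for every $m\ge1$.

Thus $\mathcal T$ is conditionally independent of all of $\Xi$ given $(X,\Xi_{\le0})$. This forces $\mathcal T\subset\sigma(X,\Xi_{\le0})$ up to null sets. Also $\mathcal T\subset\sigma(X,\Xi_{>0})$. Under $\mathbb P^\otimes$, these two $\sigma$-fields are conditionally independent given $X$. Therefore $\mathcal T=\sigma(X)$ up to null sets, which are the same for both measures. The same argument applies to the remote past.

Finally, $\sigma(X,\Xi_t:|t|>k)=\mathcal A_k\vee\mathcal A_k'$, where $\mathcal A_k=\sigma(X_{\le0},\Xi_{<-k})$ and $\mathcal A_k'=\sigma(X_{>0},\Xi_{>k})$. These two decreasing sequences are independent under $\mathbb P^\otimes$. Reverse martingale convergence, applied to products of a function of $\Xi_{\le0}$ and a function of $\Xi_{>0}$, shows that $\bigcap(\mathcal A_k\vee\mathcal A_k')=(\bigcap\mathcal A_k)\vee(\bigcap\mathcal A_k')$ up to null sets. Both fields on the right are contained in $\sigma(X)$ by the preceding paragraph. □

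For a block length $\ell$, the subscript $[m]$ denotes the coordinates $(m-1)\ell+1,\dots,m\ell$.

**Lemma A.4.** *Fix a model and $\eta>0$. For all large $\ell$ one can write $Z=U+Z'$, where $U$, $Z'$, and $\varepsilon$ are independent and $U$ and $Z'$ are centered Gaussian, with the following properties.*

(i) *The blocks $U_{[m]}$ are iid $N(0,\Gamma)$, and $\|\Gamma^{-1}\|\le1+2\sum|q_j|$. The covariance operator of $Z'$ is bounded below by a positive multiple of the identity.*

(ii) *Define*
$$\Lambda_m=(Z'_{[m]},\varepsilon_{(m-1)\ell},\varepsilon_{m\ell}),\quad R_{[m]}=\mathbb E(\Gamma^{-1}U_{[m]}\mid X_{[m]},\Lambda_m),\quad\mathcal I_m=\mathbb E(R_{[m]}R_{[m]}^\top\mid\Lambda_m),$$
*and $\bar{\mathcal I}=\mathbb E\mathcal I_m$. Then $\bar{\mathcal I}-T_\ell(J)$ is positive semidefinite and has trace at most $\eta\ell$.*

The sequence $\Lambda=(\Lambda_m)$ is the side information. Given $\Lambda$, the pairs $(U_{[m]},X_{[m]})$ are independent across blocks, and the law of each depends only on $\Lambda_m$. Consequently $R_{[m]}=\mathbb E(\Gamma^{-1}U_{[m]}\mid X,\Lambda)$, $\mathbb E(R_{[m]}\mid\Lambda)=0$, and $0\preceq\mathcal I_m\preceq\Gamma^{-1}$.

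*Proof of Lemma A.4.* For $\delta\in(0,1)$, define a symmetric operator $\Pi$ as follows. Put $\Pi_{st}=-q_{t-s}$ if $s$ and $t$ lie in different blocks, and $\Pi_{st}=0$ if they are distinct and lie in the same block. On the diagonal, put
$$\Pi_{tt}=\delta+\sum_{s\text{ outside the block of }t}|q_{t-s}| .$$
Diagonal dominance gives $\Pi\succeq\delta I$. The operator $\Sigma^{-1}+\Pi$ is block diagonal with identical blocks, which I call $\Gamma^{-1}$.

Let $\nu$ be a centered Gaussian sequence with covariance $\Pi$, independent of $\Xi$, and set
$$U=(\Sigma^{-1}+\Pi)^{-1}(Y-\nu),\qquad Z'=(\Sigma^{-1}+\Pi)^{-1}(\Pi Z+\nu).$$
Then $U+Z'=Z$. The covariance of $Y-\nu$ is $\Sigma^{-1}+\Pi$, and its cross-covariance with $\Pi Z+\nu$ is $\Pi-\Pi=0$. The covariance of $Z'$ is at least $\Sigma-(\Sigma^{-1}+\delta I)^{-1}$. This proves (i).

Since $R_t=\mathbb E(Y_t-\nu_t\mid X,\Lambda)$, we have $\mathbb E(R_t\mid X)=S_t$. Thus $\bar{\mathcal I}-T_\ell(J)$ is the covariance matrix of $R_{[m]}-S_{[m]}$. Its diagonal entries are bounded uniformly in $\ell$ and $\delta$. It remains to make $\|R_t-S_t\|$ small for all $t$ beyond a fixed distance from the ends of the blocks.

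Suppose the window $A=\{t-k,\dots,t+k\}$ contains no multiple of $\ell$. Put $\mathcal H=\sigma(X,\Xi_s:s\notin A)$ and $e=Y_t-\mathbb E(Y_t\mid\mathcal H)$. As $\sigma(X,\Lambda)\subset\sigma(\mathcal H,Z')$,
$$\|R_t-S_t\|\le\Pi_{tt}^{1/2}+\|\mathbb E(Y_t\mid\mathcal H)-S_t\|+\|\mathbb E(e\mid\mathcal H,Z')\| . \tag{A.4}$$
The middle term depends only on $k$. It tends to zero by Lemma A.3 and reverse martingale convergence.

For the last term, define $Z''$ like $Z'$, but with the coordinates $Z_A$ replaced by zero. Then $Z''$ is determined by $\mathcal H$ and $\nu$, so $\mathbb E(e\mid\mathcal H,Z'')=0$. Given $\Xi$, the laws of $Z'$ and $Z''$ differ by a Gaussian shift. The relative entropy between the laws of $(\Xi,Z')$ and $(\Xi,Z'')$ is therefore
$$\tfrac12\,\mathbb E\,Z_A^\top\Pi_{AA}Z_A\le C\sum_{s\in A}\Pi_{ss}.$$
Compare under these two laws the expectation of $e$ times the sign of $\mathbb E(e\mid\mathcal H,Z')$, where the sign is regarded as a fixed function of the conditioning variables. The Cauchy–Schwarz and Pinsker inequalities give
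$$\mathbb E|\mathbb E(e\mid\mathcal H,Z')|\le C\Big(\sum_{s\in A}\Pi_{ss}\Big)^{1/4}.$$
Since $\mathbb Ee^4\le C$, the last term of (A.4) is small whenever $\sum_{s\in A}\Pi_{ss}$ is small.

Choose $k$ large and then $\delta$ small. By summability of $(q_j)$, there is a $k'$ that does not depend on $\ell$ such that $\|R_t-S_t\|^2\le\eta/2$ whenever $t$ is at distance at least $k'$ from the ends of its block. For large $\ell$, the other coordinates contribute at most $\eta\ell/2$ to the trace. □

**Lemma A.5.** *Fix a model with spectrum $f_0$, a number $\eta>0$, and a real even trigonometric polynomial $H=\sum h_je^{ij\lambda}$. There are $\delta>0$ and $l_0$ such that the following holds for all large $n$, all $l_0\le l\le\sqrt n$, and all spectral densities $f$ with $\sup|f-f_0|\le\delta$. The Fisher information of $X_1,\dots,X_n$ at $f$, in the direction $\dot r_0=0$ and $\dot r_j=h_{j-l}$ for $j\ge1$, is at most $n(\langle H^2J^2\rangle+\eta)$, where $J$ is evaluated at $f_0$.*

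*Proof of Lemma A.5.* Apply Lemma A.4 at $f_0$ with a small tolerance $\eta'$ and a large $\ell$. Extra observations can only increase the information, so assume that $\ell$ divides $n$. For $f$ close to $f_0$, the decomposition $Z=U+Z'$ remains available with the same law of $U$. Only the law of $Z'$ changes. In particular, $R_{[m]}$ and $\mathcal I_m$ remain the same functions of $(X_{[m]},\Lambda_m)$ and $\Lambda_m$.

Let $\mathbf h$ be the $n\times n$ matrix with entries $h_{t-s-l}$. For large $l$, its nonzero entries have $s<t$ with $s$ and $t$ in different blocks. The density of $(Z_1,\dots,Z_n)$ is a convolution, so both derivatives in Plackett's identity can be placed on the density of $U$. For a bounded function $F$ of the data, the derivative of $\mathbb EF$ is thus
$$\mathbb E\Big(F\sum_{m<m'}(\Gamma^{-1}U_{[m]})^\top\mathbf h_{mm'}\Gamma^{-1}U_{[m']}\Big)=\mathbb E\Big(F\sum_{m<m'}R_{[m]}^\top\mathbf h_{mm'}R_{[m']}\Big),$$
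where $\mathbf h_{mm'}$ are the blocks of $\mathbf h$. The equality uses the conditional independence of the $U_{[m]}$ given $(X,\Lambda)$.

The score is therefore the conditional expectation of the last sum given the data. Given $\Lambda$, the $R_{[m]}$ are independent and centered, so the terms of that sum are orthogonal. The information is at most
$$\sum_{m<m'}\mathbb E\operatorname{tr}\big(\mathbf h_{mm'}^\top\mathcal I_m\mathbf h_{mm'}\mathcal I_{m'}\big). \tag{A.5}$$

There are $O(n)$ nonzero terms, and in each of them the blocks are about $l$ apart. As $l\to\infty$ and $f\to f_0$, the law of $(\Lambda_m,\Lambda_{m'})$ converges in total variation to that of two independent copies under $f_0$. For suitable $\delta$ and $l_0$, (A.5) is thus at most $\operatorname{tr}(\mathbf h^\top\mathbf I\,\mathbf h\,\mathbf I)+\eta'n$, where $\mathbf I$ is block diagonal with blocks $\bar{\mathcal I}$.

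Let $\tilde J$ be a Fejér mean of $J$ with $\langle(\tilde J-J)^2\rangle\le\eta'$, and suppose $\ell$ was chosen large compared with its degree. By Lemma A.4(ii), the squared Hilbert–Schmidt norm of $\mathbf I-T_n(\tilde J)$ is at most $C\eta'n$. The operator norms of $\mathbf I$, $T_n(\tilde J)$, and $\mathbf h$ are bounded independently of $\eta'$ and $\ell$. Replacing $\mathbf I$ by $T_n(\tilde J)$ therefore changes the trace by at most $C\sqrt{\eta'}\,n$.

The matrices that remain are sections of banded convolution operators. The trace of their product is $n\langle H^2\tilde J^2\rangle+O(l)$. Taking $\eta'$ small completes the proof. □

**Lemma A.6.** *Under Assumption A, $J$ is bounded away from zero. For every $\eta>0$ there is a filter with continuous $w$ such that $B_W\equiv1$ and $\sum_t\gamma_W(t)^2<d+\eta$.*

*Proof of Lemma A.6.* Choose a continuous $\psi$ on $[-\infty,\infty]$ with $\mathbb EZ_0\psi(X_0)=r_0$. The filter $W^1_t=\psi(X_t)$ has gain one and a bounded spectral density. By Proposition 2.4, $f^*\le f_{W^1}$ almost everywhere, and (A.1) gives the first claim.

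Let $\zeta$ be obtained from $S$ by the linear filter with transfer function $1/J$. Then $f_\zeta=f^*$ and $\mathbb E\zeta_0S_j=1\{j=0\}$. Approximate $\zeta_0$ in $L_2$ by a continuous filter $W'$. Its gain coefficients satisfy
$$\sum_j(b_j-1\{j=0\})^2\le\sup J\cdot\|W_0'-\zeta_0\|^2 .$$
The filter $W^2_t=W_t'-\sum_j(b_j-1\{j=0\})W^1_{t+j}$ has gain exactly one. Because $f_{W^1}$ is bounded, $\operatorname{Var}(W^2_0-\zeta_0)$ can be made arbitrarily small. Hence $f_{W^2}$ can be made arbitrarily close to $f^*$ in $L_1$, and $\min(f_{W^1},f_{W^2})$ arbitrarily close to $f^*$ in $L_2$.

Let $\chi$ be an even trigonometric polynomial with values in $[0,1]$. Apply the linear filters $\chi$ and $1-\chi$ to $W^2$ and $W^1$, respectively, and call the sum $W$. This filter has gain one, and $f_W\le\chi f_{W^2}+(1-\chi)f_{W^1}$. Both spectra are continuous, so $\chi$ can be chosen to make the right-hand side uniformly close to their minimum. Since $\sum_t\gamma_W(t)^2=2\pi\int f_W^2$, the result follows. □

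*Proof of Corollary 3.3.* We have $\gamma_{V(\tau)}(j)=\Upsilon_j(r_j)$ for known functions $\Upsilon_j$. The argument for Lemma A.1(ii) shows that they are uniformly Lipschitz on $|\rho|\le r_0-2\pi\kappa$, with $\Upsilon_j'(\rho)=b_\tau^2+O(|\rho|+\varrho^j)$. For the lower bound, the numerator in the van Trees inequality, and hence the right-hand side of (A.3), is multiplied by $b_\tau^4+o(1)$.

For the upper bound, use $\Upsilon_j(\tilde r_j)$ for $j\le\log n$, after truncating $\tilde r_j$ to the admissible interval. These lags contribute $O(\log n/n)$. For larger $j$, apply $\Upsilon_j$ to the estimator of Theorem 3.2(ii), truncated in the same way. Both that estimate and $r_j$ are $O(j^{-\beta})$, so the squared errors are multiplied by at most $b_\tau^4+o(1)$. □

*Proof of Theorem 4.2.* (i) By (A.1), there is a $\delta\in(0,1/2)$ such that $2\pi aJ\le1-2\delta$ on a subset of $K$ of positive measure. Apply Lemma A.4 and put
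$$J_\ell(\lambda)=\ell^{-1}\sum_{s,t=1}^{\ell}\bar{\mathcal I}_{st}e^{i\lambda(t-s)} .$$
This is a Fejér mean of $J$ plus a nonnegative function with average at most $\eta$. For small $\eta$ and large $\ell$, therefore, $2\pi aJ_\ell\le1-\delta$ on a set $E\subset K$ of positive measure.

Shrink $E$ so that it lies in a compact interval that contains no multiple of $\pi/\ell$. Choose a set $E_n\subset E$ of at least $n^{1-\delta/4}/C$ frequencies that are at least $n^{-1+\delta/4}$ apart. For $\lambda\in E_n$, let $x^\lambda_t=\alpha\cos(\lambda t)$ with $\alpha>0$ as in $\mathrm H_1$.

Enlarge the sample to a whole number of blocks and reveal $\Lambda$, whose law does not depend on the signal. This can only make testing easier. The likelihood ratio $\mathcal L_\lambda$ is now a product over blocks, with factors
$$\mathbb E\Big(\exp\big(x^\top\Gamma^{-1}U_{[m]}-\tfrac12x^\top\Gamma^{-1}x\big)\,\Big|\,X_{[m]},\Lambda_m\Big)=1+x^\top R_{[m]}+\rho_m,\qquad x=x^\lambda_{[m]} .$$
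Under $\mathrm H_0$ and given $\Lambda$, the factors are independent. Each remainder $\rho_m$ has conditional mean zero and, by Jensen's inequality, conditional $L_3$ norm at most $C|x|^2=O(\log n/n)$.

Put $A(\lambda,\lambda')=\sum_m(x^\lambda_{[m]})^\top\mathcal I_m\,x^{\lambda'}_{[m]}$. Second-order expansions, with total error $O(n(\log n/n)^{3/2})=o(1)$, give for $u\in(0,1]$
$$\mathbb E(\mathcal L_\lambda\mathcal L_{\lambda'}\mid\Lambda)\le e^{A(\lambda,\lambda')+o(1)},\qquad\mathbb E(\mathcal L_\lambda^{1+u}\mid\Lambda)\le e^{u(1+u)A(\lambda,\lambda)/2+o(1)} . \tag{A.6}$$

Let $y_m$ be a fixed entry of $\mathcal I_m-\bar{\mathcal I}$. By Lemma A.4(i), the proof of Lemma A.1(i) also applies to functions of $(Z',\varepsilon)$. It shows that the auto-covariances of $(y_m)$ are summable and that $\operatorname{Var}\sum_my_my_{m+j}\le Cn$ for all $j$. Hence
$$\mathbb E\sup_\omega\Big|\sum_my_me^{i\omega m}\Big|^2\le\sum_{|j|\le n}\mathbb E\Big|\sum_my_my_{m+j}\Big|=O(n^{3/2}).$$
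Replacing every $\mathcal I_m$ by $\bar{\mathcal I}$ thus changes $A$ by $O_p(n^{-1/4}\log n)$, uniformly in both frequencies. After this replacement only geometric sums remain. Consequently, uniformly over distinct $\lambda,\lambda'\in E_n$,
$$A(\lambda,\lambda')=o_p(1),\qquad A(\lambda,\lambda)=4\pi a(\lambda)J_\ell(\lambda)\log n+o_p(1)\le2(1-\delta)\log n+o_p(1).$$

Condition on $\Lambda$ in an event of probability tending to one on which these errors are $o(1)$. Let $\mathcal L'_\lambda=\mathcal L_\lambda1\{\mathcal L_\lambda\le n^{1-\delta/2}\}$. The second bound in (A.6), with $u=\delta/4$, gives
$$1-\mathbb E(\mathcal L'_\lambda\mid\Lambda)\le Cn^{u(1+u)(1-\delta)-u(1-\delta/2)}\le Cn^{-u\delta/4}.$$
By the first bound, the average of $\mathcal L'_\lambda$ over $E_n$ has conditional second moment at most $n^{1-\delta/2}/|E_n|+1+o(1)=1+o(1)$. This average therefore tends to one in probability.

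The average of the $\mathcal L_\lambda$ is at least as large and has mean one, so it tends to one in $L_1$. The total variation distance between $\mathrm H_0$ and the uniform mixture of these alternatives thus tends to zero, which proves (i).

(ii) First fix $k$, and let $W$ be one of the first $k$ filters. Lemma A.1(i) also applies under $\mathrm H_1$, since the signal can be absorbed into the functions. The signal changes each first and second moment of $W$ by $O(|\alpha|)$. Under either hypothesis, therefore,
$$\mathbb E|\hat\gamma_W(l)-\gamma_W(l)|=O(\sqrt{\log n/n})\quad\text{for } l\le n^{1/4},$$
where $\gamma_W$ refers to $\mathrm H_0$. Hence $\sup|\hat f_W-f_W|\to0$ in probability, uniformly over models and alternatives.

Let $D_W(\lambda)=n^{-1/2}\sum_tW_te^{-it\lambda}$ and $v=\pi(f_W(\lambda)+1/(2k))$. Under $\mathrm H_0$, $\mathbb ED_W(\lambda)=o(1)$, and each projection $\operatorname{Re}(e^{i\omega}D_W(\lambda))$ has variance $\pi f_W(\lambda)+o(1)\le v$, uniformly on $K$.

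If $\sup|\hat f_W-f_W|\le1/(2k)$, a rejection at $\lambda$ implies $|D_W(\lambda)|^2>2v(1+1/k)\log n$. Then one of finitely many centered projections, whose number depends only on $k$, exceeds $(2v(1+1/(2k))\log n)^{1/2}$. By Lemma A.2 and Chernoff's bound, this has probability at most $n^{-1-1/(2k)+o(1)}$.

There are $O(n\log n)$ frequencies. The size thus tends to zero for each fixed $k$, uniformly over all models. The same is then true for any $k_n$ that tends to infinity slowly enough.

Now suppose $a>f^*$ on $K$. By (2.2), continuity, and compactness, there are $k_0$ and $\delta>0$ such that, at each $\lambda\in K$, one of the first $k_0$ filters satisfies
$$a(\lambda)|B_W(\lambda)|^2\ge f_W(\lambda)+\delta .$$
Under the alternative $(\alpha,\lambda)$, the mean of $W_t$ changes by $\operatorname{Re}(\alpha B_W(\lambda)e^{i\lambda t})+O(|\alpha|^2)$. At the grid point $\lambda'$ nearest to $\lambda$, we obtain
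$$D_W(\lambda')=\tfrac12\sqrt n\,\alpha B_W(\lambda)+o(\sqrt{\log n})+O_p(1).$$
Hence $I_W(\lambda')/\log n=a(\lambda)|B_W(\lambda)|^2+o_p(1)$, while the critical value divided by $\log n$ is $f_W(\lambda)+o_p(1)$. Both statements are uniform over $\mathrm H_1$, so the power tends to one. □
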